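\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\volHM}{\operatorname{vol}_{\mathrm{HM}}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
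\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Free algebras of unitary modular forms]{A Short Proof of the Finiteness of Free Algebras of Unitary Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeda and Ohara proved that, over imaginary quadratic fields of odd discriminant, only finitely many Hermitian lattices of signature $(1,n)$ with $n>2$ carry a free algebra of modular forms, up to scaling, and that none does once $n>99$ (or $n>154$ over $\bQ(\sqrt{-3})$).
We give a short proof which uses no covolume formula, no Jordan splitting and no reflective modular form.
It applies to every imaginary quadratic field and every $n\ge2$, and it lowers both thresholds to $n>9$.
The bound on $n$ comes from the finite reflection group attached to a cusp.
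Finiteness in each dimension comes from comparing the Hilbert function of a polynomial ring with the volume of one cusp neighbourhood.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be an arithmetic group acting on an irreducible Hermitian symmetric domain $\mathcal D$.
Its modular forms make up a graded algebra $M_*(\Gamma)$, and $\Proj M_*(\Gamma)$ is the Baily--Borel compactification of $\Gamma\backslash\mathcal D$ \cite{BB66}.
This variety is usually very singular along its boundary.
The opposite extreme occurs when $M_*(\Gamma)$ is \emph{free}, that is, a polynomial algebra on homogeneous generators.
The compactification is then a weighted projective space.

Freeness requires $\Gamma$ to be generated by reflections, which leaves only the groups $\mathrm O^+(2,n)$ and $\U(1,n)$; see the introduction of \cite{WW21}.
For orthogonal groups, Vinberg and Schwarzman \cite{VS17} showed that it also requires $n\le10$.
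Wang \cite{Wan21} classified a large class of free algebras in that range, and Li and Wang \cite{LW26} recently proved that only finitely many groups occur for $n\ge3$.

For unitary groups the setting is as follows.
Let $E$ be an imaginary quadratic field of discriminant $-D$, and let $L$ be a Hermitian $\cO_E$-lattice of signature $(1,n)$ with $n\ge2$.
The group $\U(L)$ acts on the cone and the ball
\[
\bB^0\defeq\{z\in L\otimes_{\cO_E}\bC\mid \ip zz>0\},\qquad \bB^n\defeq\bB^0/\bC^\times .
\]
A subgroup $\Gamma<\U(L)$ of finite index is called \emph{arithmetic}, and we put $X_\Gamma\defeq\Gamma\backslash\bB^n$.
Wang and Williams found more than forty free algebras in this setting and proposed the following bound.

\begin{conj}[{\cite[Conjecture 8.1]{WW21}}]
If $M_*(\Gamma)$ is free, then $n\le5$.
\end{conj}

Stuken \cite{Stu22} obtained bounds for certain diagonal lattices.
The first general result is due to Maeda and Ohara \cite[Theorems 2.2.1 and 2.2.3]{MO25}.
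For odd $D$ and $n>2$, they showed that freeness bounds $D$, forces $n\le99$ (or $n\le154$ if $D=3$), and occurs for only finitely many lattices up to scaling.
They apply Bruinier's degree formula to the Jacobian of the generators, which leads them to estimate the volumes of all mirrors of reflections.
To do so they extend Prasad's volume formula \cite{Pra89} to non-parahoric level, bound ratios of local factors at every prime, and use a classification of reflective vectors.

In this paper we prove a stronger form of their theorem without any of these steps.

\section{Main results}

\subsection{Non-freeness and finiteness}
In both statements $E$ is an arbitrary imaginary quadratic field and $n\ge2$.

\begin{thm}\label{main:nonfree}
Let $\Gamma<\U(L)$ be an arithmetic subgroup.
If $n>9$, or if $D$ exceeds an effective absolute constant, then $M_*(\Gamma)$ is not free.
\end{thm}

\begin{thm}\label{main:finite}
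As $E$ and $n$ vary, the lattices $L$ for which some arithmetic subgroup $\Gamma<\U(L)$ has a free algebra $M_*(\Gamma)$ fall into finitely many classes up to isometry and scaling.
\end{thm}

These contain the two theorems of \cite{MO25} quoted above.
The covolume formula of that paper and its application to reflective modular forms are separate results, which we neither use nor reprove.
We do not settle the conjecture for $6\le n\le9$.

The proof draws two independent consequences from freeness.

The first is a bound on the volume.
A polynomial algebra satisfies $\dim M_\kappa(\Gamma)\le\binom{\kappa+n}{n}$, so the Hirzebruch--Mumford volume of $X_\Gamma$ is at most $1$.
The same then holds for a single cusp neighbourhood, whose volume is an elementary integral.
Since elements of $\U(L)$ have integral traces, this bounds $D$ and $L$ for each $n$.

The second concerns the finite group of linear parts at a cusp.
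The generators provide coordinates near the cusp, and this forces the group to be an irreducible reflection group of rank $n-1$.
In rank at least $9$, such a group contains the Weyl group of $A_8$ but not that of $E_6$.
However, $E_6$ embeds in both $\frac12A_8$ and $\frac13A_8$, so strong approximation turns an $A_8$ at one cusp into an $E_6$ at another.
Hence $n\le9$.

\begin{rmk}
Several ingredients have precedents.
\begin{enumerate}
\item Testing freeness at the boundary is the method of \cite{VS17} for orthogonal groups.
For a cusp which is a smooth point of $\Proj M_*(\Gamma)$, generation by reflections and irreducibility appear in the work of Nakano and Matsukawa; see \cite[Proposition 2.11 and Lemma 2.16]{NM26a} and \cite[Section 2]{NM26b}.
Theorem~\ref{thm:criterion} is the variant for a smooth affine cone, and we prove it in full.
The covering argument in its proof is classical; compare \cite{Arm68}.
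\item Vinberg \cite{Vin84} bounded the rank of reflective Lorentzian lattices by finding a cusp with an unsuitable definite lattice.
Subsection~\ref{subsec:E6} follows this plan, changing a lattice at one prime in the manner of Kneser \cite{Kne57}.
\item Cusp neighbourhoods were used to bound volumes from below in \cite{HP96,Par98}, and their volume is expressed through traces in \cite{DPP16}.
Finiteness under a covolume bound is known in much greater generality \cite{Wan72,BP89}.
We do not use those theorems, since the case we need has a short direct proof.
\end{enumerate}
\end{rmk}

\subsection{Organization of the paper}
Section~\ref{sec:cusps} describes a cusp and shows that, for each $n$, only finitely many lattices have volume at most $1$.
Section~\ref{sec:nonfree} derives the two consequences of freeness and proves the main theorems.
Section~\ref{sec:applications} contains two applications.

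\section*{Notation and conventions}

A Hermitian lattice is a finitely generated torsion-free $\cO_E$-module with a non-degenerate $E$-valued Hermitian form, linear in the first variable.
It is \emph{integral} if the form takes values in $\cO_E$.
To \emph{scale} it is to multiply the form by a positive rational number.
We write
\[
V\defeq L\otimes_\bZ\bQ,\qquad L_p\defeq L\otimes_\bZ\bZ_p,\qquad L^\vee\defeq\{x\in V\mid\ip xL\subseteq\cO_E\},\qquad m\defeq n-1,
\]
and a subscript $\bC$ denotes $\otimes_E\bC$.
For a $\bZ$-lattice $\Lambda$ with basis $(x_j)$ in a Hermitian space, put $\covol(\Lambda)\defeq\abs{\det(\re\ip{x_j}{x_l})}^{1/2}$.

The endomorphism $z\mapsto\ip zy x$ is denoted by $xy^*$.
If $B^*$ is the adjoint of $B$, then
\[
\tr(xy^*)=\ip xy,\qquad (x_1y_1^*)(x_2y_2^*)=\ip{x_2}{y_1}\,x_1y_2^*,\qquad A(xy^*)B^*=(Ax)(By)^*.
\]
A \emph{reflection} is a linear map of finite order whose fixed space is a complex hyperplane.

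\section{Cusps and covolumes of unitary groups}\label{sec:cusps}

\subsection{A review of cusps}
The rational quadratic form $\ip xx$ on $V$ is indefinite in at least six variables, so it has a non-trivial zero by Meyer's theorem.
Fix isotropic vectors $e,e'\in V$ with $\ip e{e'}=1$.
Their orthogonal complement $K\cong e^\perp/Ee$ is negative definite of dimension $m$, and it contains the lattice
\[
K(L)\defeq(L\cap e^\perp)/(L\cap Ee).
\]
Put $\abs u^2\defeq-\ip uu$ for $u\in K_\bC$.
We identify $\bB^n$ with the set of $z\in\bB^0$ such that $\ip ze=1$.
These are the vectors
\[
z=e'+u+\tau e\quad(u\in K_\bC,\ \tau\in\bC)\qquad\text{with}\qquad h\defeq\ip zz=2\re\tau-\abs u^2>0 .
\]
The sets $B_y\defeq\{h>y\}$ are the \emph{horoballs} at $e$, and the level sets of $h$ are the \emph{horospheres}.

Let $\Gamma<\U(L)$ be arithmetic, and let $\Gamma_e$ be the stabiliser of the vector $e$.
It preserves $h$ and acts on the coordinate $u$ by affine isometries.
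Their linear parts form a subgroup $W(\Gamma)$ of the finite group $\U(K(L))$.
The kernel $N$ of $\Gamma_e\to W(\Gamma)$ consists of those Heisenberg translations
\[
T(v,s)\defeq1+ve^*-ev^*+\bigl(\tfrac12\abs v^2+is\bigr)ee^*\qquad(v\in K,\ s\in\bQ\sqrt D)
\]
which lie in $\Gamma$.
The map $T(v,s)$ adds $v$ to $u$, and $T(0,s)$ adds $is$ to $\tau$.
Since $T(v,s)^j=T(jv,js)$, each $T(v,s)$ has a positive power in $\Gamma$.
Hence the vectors $v$ occurring in $N$ form a $\bZ$-lattice $\Lambda\subset K$ of rank $2m$, and
\[
\{s\mid T(0,s)\in\Gamma\}=t\bZ\quad\text{for some }t>0.
\]
In particular, the quotient of a horosphere by $N$ is a compact manifold.

Finally, put
\[
c\defeq\min\{\abs{\ip{\gamma e}e}\mid\gamma\in\Gamma,\ \gamma e\notin Ee\}.
\]
Such $\gamma$ exist, for instance among the translations at $e'$.
The numbers $\ip{\gamma e}e$ in question are non-zero and lie in a fractional ideal, so the minimum is attained and $c>0$.

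\begin{lemma}\label{lem:horoball}
If $\gamma\in\Gamma$ and $\gamma B_{2/c}$ meets $B_{2/c}$ in $\bB^n$, then $\gamma e\in\cO_E^\times e$.
\end{lemma}
\begin{proof}
An eigenvalue of $\gamma$ in $E$ is a unit, so it suffices to exclude $\gamma e\notin Ee$.
In that case $e$ and $\gamma e$ span a hyperbolic plane with negative definite complement.
Projection to this plane gives
\[
\ip zz\le\frac{2\abs{\ip ze}\abs{\ip z{\gamma e}}}{\abs{\ip{\gamma e}e}}\le\frac2c\abs{\ip ze}\abs{\ip z{\gamma e}}.
\]
At a common point of the two horoballs, $\ip zz$ would exceed both $\frac2c\abs{\ip ze}^2$ and $\frac2c\abs{\ip z{\gamma e}}^2$, which is impossible.
\end{proof}

\subsection{The volume of a cusp neighbourhood}
The Chern form of the automorphic line bundle is the invariant K\"ahler form
\[
\omega\defeq-\frac i{2\pi}\partial\bar\partial\log h=\frac i{2\pi}\left(\frac{\partial h\wedge\bar\partial h}{h^2}+\frac{\partial\bar\partial\abs u^2}h\right),
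\]
and the \emph{Hirzebruch--Mumford volume} is $\volHM(\Gamma)\defeq\int_{X_\Gamma}\omega^n$.
Let $w_n$ be the largest order of a finite subgroup of $\mathrm{GL}_{2m}(\bZ)$.
Such subgroups inject modulo $3$, so $w_n\le3^{4m^2}$.
Put
\[
C_n\defeq 2(2\pi)^nw_n/m!\,.
\]
For the rest of this section, $\Lambda$, $t$ and $c$ refer to $\Gamma=\U(L)$.

\begin{prop}\label{prop:cuspvolume}
We have $c^n\,t\covol(\Lambda)\le C_n\volHM(\U(L))$.
\end{prop}
\begin{proof}
The group $\Gamma=\U(L)$ contains the scalars $\cO_E^\times$, so $\Gamma_e\backslash B_{2/c}$ injects into $X_\Gamma$ by Lemma~\ref{lem:horoball}.
If $du$ is Lebesgue measure on $K_\bC$, then
\[
\omega^n=\frac{n!}{2\pi^n}\,h^{-n-1}\,dh\;d(\im\tau)\;du .
\]
Therefore $N\backslash B_{2/c}$ has volume
\[
\frac{n!}{2\pi^n}\cdot\frac{(c/2)^n}{n}\cdot t\covol(\Lambda)=\frac{m!}{2(2\pi)^n}\,c^n\,t\covol(\Lambda).
\]
It remains to divide by $[\Gamma_e:N]=\abs{W(\Gamma)}\le w_n$.
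\end{proof}

\subsection{Hermitian lattices of small covolume}
Let $R$ be the $\cO_E$-span of $\U(L)$ in $\End(L)$.
It is a ring, it is closed under adjoints, and its elements have traces in $\cO_E$.
Choose $\gamma\in\U(L)$ such that $\alpha\defeq\ip{\gamma e}e$ has absolute value $c$.

\begin{lemma}\label{lem:traces}
We have $ct\ge1$ and $c^m\covol(\Lambda)\ge(\sqrt D/2)^m$.
\end{lemma}
\begin{proof}
For $T(v,s),T(v',s')\in N$, the ring $R$ contains
\[
T(0,t)-1=it\,ee^*\qquad\text{and}\qquad(T(v',s')-1)(T(v,s)-1)=-\ip v{v'}\,ee^*.
\]
Multiplying by $\gamma$ and taking traces, we find $it\alpha\in\cO_E$ and $\alpha\ip v{v'}\in\cO_E$.
The first relation gives $ct\ge1$.
Since $\im\cO_E=\frac{\sqrt D}2\bZ$, the second shows that the bilinear form $\frac2{\sqrt D}\im(\alpha\ip v{v'})$ is integral on $\Lambda$.
Its determinant has absolute value $(2c/\sqrt D)^{2m}\covol(\Lambda)^2$, which is therefore at least $1$.
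\end{proof}

From reduction theory we use the following fact \cite[Theorem 6.9]{BHC62}.
Over a fixed field $E$, there are finitely many isometry classes of integral Hermitian lattices $L'$ with given rank and given index $[L'^\vee:L']$.

\begin{thm}\label{thm:smallvolume}
Fix $n\ge2$.
If $\volHM(\U(L))\le1$, then $D\le4C_n^{2/m}$.
Up to isometry and scaling, only finitely many lattices $L$ satisfy $\volHM(\U(L))\le1$.
\end{thm}
\begin{proof}
Scaling the form by $q$ divides $t$ by $q$, so we may assume $t=1/\sqrt D$.
Proposition~\ref{prop:cuspvolume} gives
\[
(ct)\cdot\bigl(c^m\covol(\Lambda)\bigr)\le C_n,
\]
and Lemma~\ref{lem:traces} bounds both factors from below.
Hence $(\sqrt D/2)^m\le C_n$, and both factors are bounded above in terms of $n$.
So is $c=\sqrt D\cdot ct$.

Consider the finitely generated $\cO_E$-module $L'\defeq Re\subset V$.
It contains $e$, the vectors $(T(v,s)-1)\gamma e\in\alpha v+Ee$ for $T(v,s)\in N$, and $\gamma e\in\alpha e'+e^\perp$.
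Thus $L'$ spans $V$, and computing along the flag $Ee\subset e^\perp\subset V$ gives
\[
\covol(L')\le\frac{\sqrt D}2\cdot c^{2m}\covol(\Lambda)\cdot\frac{\sqrt D}2c^2 .
\]
The right-hand side is bounded in terms of $n$.

Since $it\,ee^*\in R$ and $t=1/\sqrt D$, we have $ee^*\in R$.
The identity $A(ee^*)B^*=(Ae)(Be)^*$ then shows that
\begin{equation}\label{eq:rankone}
xy^*\in R\qquad\text{for all }x,y\in L'.
\end{equation}
Taking traces, we see that $L'$ is integral.
The index $[L'^\vee:L']=(4/D)^{n+1}\covol(L')^2$ is bounded, so there are finitely many possibilities for $E$ and for the isometry class of $L'$.

Let $\mathfrak a$ be the fractional ideal generated by $\ip L{L'}$.
The operators \eqref{eq:rankone} map $L$ into $L$, so
\[
\mathfrak aL'\subseteq L\subseteq\mathfrak aL'^\vee .
\]
For $\lambda\in E^\times$, the lattice $\lambda L$ is isometric to a scaling of $L$, and passing to it replaces $\mathfrak a$ by $\lambda\mathfrak a$.
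We may therefore take $\mathfrak a$ from a fixed set of representatives of the ideal classes of $E$.
This leaves finitely many possibilities for $L$.
\end{proof}

\section{Non-freeness of algebras of modular forms}\label{sec:nonfree}

\subsection{Modular forms and volumes}
Let $\Gamma<\U(L)$ again be any arithmetic subgroup.
A \emph{modular form of weight $\kappa$} is a $\Gamma$-invariant holomorphic function $f$ on $\bB^0$ with $f(\lambda z)=\lambda^{-\kappa}f(z)$ for $\lambda\in\bC^\times$.
These form a space $M_\kappa(\Gamma)$, and $M_*(\Gamma)\defeq\bigoplus_{\kappa\in\bZ_{\ge0}}M_\kappa(\Gamma)$.
We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The algebra $M_*(\Gamma)$ is finitely generated over $M_0(\Gamma)=\bC$, and $X_\Gamma$ embeds in $\Proj M_*(\Gamma)$ as a dense open subset \cite{BB66}.
\item\label{F2} For every modular form $f$, the value $f(e'+u+\tau e)$ tends uniformly to a constant as $h\to\infty$. This constant is non-zero for some $f$ of positive weight \cite{BB66}.
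\item\label{F3} We have $\dim M_\kappa(\Gamma)\sim\volHM(\Gamma)\,\kappa^n/n!$ as $\kappa\to\infty$ through the multiples of a suitable integer \cite[Corollary 3.5]{Mum77}.
\end{enumerate}
Mumford treats neat groups.
The general case of \ref{F3} follows because passing to a subgroup of finite index multiplies the volume and the degree of the automorphic line bundle by the same number.

By \ref{F1}, a free algebra $M_*(\Gamma)$ has $n+1$ generators $f_0,\dots,f_n$, of weights $k_0,\dots,k_n\ge1$.

\begin{prop}\label{prop:volume}
If $M_*(\Gamma)$ is free, then $\volHM(\U(L))\le\volHM(\Gamma)\le1$.
\end{prop}
\begin{proof}
A monomial of weight $\kappa$ is determined by the exponents of $f_1,\dots,f_n$, whose sum is at most $\kappa$.
Thus $\dim M_\kappa(\Gamma)\le\binom{\kappa+n}n\sim\kappa^n/n!$, and \ref{F3} gives the second inequality.
The first holds because $X_\Gamma$ covers $X_{\U(L)}$.
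\end{proof}

We also need the following well-known complement to \ref{F1}.

\begin{lemma}\label{lem:separate}
If $z,z'\in\bB^0$ and $f(z)=f(z')$ for all $f\in M_*(\Gamma)$, then $z'\in\Gamma z$.
\end{lemma}
\begin{proof}
By \ref{F1} we may assume $z'=\lambda z$.
The stabiliser $S$ of the line $\bC z$ in $\Gamma$ is finite, and its image in $\mathrm{GL}(\bC z)$ is the group of $d$-th roots of unity for some $d$.
For $\kappa\ge2n+2$, the Poincar\'e series
\[
F_\kappa(x)\defeq\sum_{\gamma\in\Gamma}\left(\frac{\ip zz}{\ip{\gamma x}z}\right)^{\kappa}
\]
converges absolutely and belongs to $M_\kappa(\Gamma)$.
For $\gamma\notin S$ we have $\abs{\ip{\gamma z}z}>\ip zz$.
By dominated convergence, $F_\kappa(z)\to\abs S$ as $\kappa\to\infty$ through the multiples of $d$.
Hence $\lambda^\kappa=1$ for all large multiples $\kappa$ of $d$.
So $\lambda^d=1$ and $\lambda z\in Sz$.
\end{proof}

\subsection{A criterion at a cusp}

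\begin{lemma}\label{lem:chart}
Suppose that $M_*(\Gamma)$ is free.
Then there are a $\Gamma_e$-stable open set $\Omega\subset\bB^n$ containing a horoball at $e$, a punctured ball $P\subset\bC^n$, and a holomorphic map $\phi\colon\Omega\to P$ which induces a homeomorphism $\Gamma_e\backslash\Omega\cong P$.
\end{lemma}
\begin{proof}
Let $a_j$ be the limit of $f_j$ as $h\to\infty$.
By \ref{F2} we may assume $a_0=1$.
Take $y>2/c$ so large that the principal root $\rho\defeq f_0^{1/k_0}$ is defined on $B_y$ and satisfies $\abs{\rho-1}<1/10$.
Then $f_0(\rho(z)z)=1$.
The holomorphic map
\[
\phi\colon B_y\to\bC^n,\qquad\phi(z)\defeq\bigl(f_j(\rho(z)z)-a_j\bigr)_{1\le j\le n}
\]
is $\Gamma_e$-invariant and tends to $0$ as $h\to\infty$.

Suppose $\phi(z)=\phi(z')$.
Lemma~\ref{lem:separate} gives $\rho(z')z'=\rho(z)\gamma z$ for some $\gamma\in\Gamma$, and Lemma~\ref{lem:horoball} gives $\gamma e=\zeta e$ with $\zeta\in\cO_E^\times$.
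Pairing with $e$, we obtain $\rho(z')=\zeta\rho(z)$.
Thus $\abs{\zeta-1}<1$, so $\zeta=1$ and $z'=\gamma z$.
The non-empty fibres of $\phi$ are therefore the $\Gamma_e$-orbits.
As they are discrete, $\phi$ is an open map, and it identifies $\Gamma_e\backslash B_y$ with an open subset of $\bC^n$.
At most one orbit maps to $0$, and we remove it by increasing $y$.

Choose a punctured ball $P$ centred at $0$ which misses the compact set $\phi(\{h=y+1\})$.
The set $\phi(\{h\ge y+1\})\cup\{0\}$ is also compact.
Hence $P\cap\phi(B_{y+1})$ is closed in $P$.
It is open and non-empty as well, so it equals $P$.
Now take $\Omega\defeq\phi^{-1}(P)$.
\end{proof}

\begin{thm}\label{thm:criterion}
If $M_*(\Gamma)$ is free, then $W(\Gamma)$ is generated by reflections and acts irreducibly on $K_\bC$.
\end{thm}
\begin{proof}
Put $W\defeq W(\Gamma)$.
Take $\phi\colon\Omega\to P$ from Lemma~\ref{lem:chart} and a horoball $B\subset\Omega$.
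Since $P$ is homotopy equivalent to $S^{2n-1}$, we have $\pi_1(P)=1$ and $H^2(P,\bR)=0$.
Each of these facts gives one of the two claims.

Let $W'\subseteq W$ be the normal subgroup generated by the reflections in $W$, and let $\Gamma'$ be its preimage in $\Gamma_e$.
Let $Z\subset\Omega$ be the set of points fixed by some element of $\Gamma_e\smallsetminus\Gamma'$.
The linear part of such an element is neither the identity nor a reflection.
So $Z$ and $\phi(Z)$ are closed analytic subsets of codimension at least $2$ in $\Omega$ and $P$, and $P\smallsetminus\phi(Z)$ is still simply connected.
The unramified Galois covering
\[
\Gamma'\backslash(\Omega\smallsetminus Z)\longrightarrow P\smallsetminus\phi(Z)
\]
is therefore trivial, and its group $W/W'$ permutes the sheets freely.
But $B\smallsetminus Z$ is connected and $\Gamma_e$-stable, so the sheet containing its image is preserved by $W/W'$.
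Hence $W=W'$.

Suppose next that $K_\bC=K_1\oplus K_2$ is an orthogonal decomposition into $W$-stable subspaces of dimensions $m_1,m_2\ge1$.
Write $u=u_1+u_2$ accordingly.
The forms
\[
\omega_j\defeq i\partial\bar\partial\abs{u_j}^2,\qquad\theta\defeq i\partial h,\qquad\beta\defeq\omega_1^{m_1-1}\wedge\omega_2^{m_2-1}\wedge(\omega_2-\omega_1)
\]
are $\Gamma_e$-invariant.
We have $d\omega_j=0$, $\omega_j^{m_j+1}=0$ and $d\theta=\omega_1+\omega_2$, so $\theta\wedge\beta$ is closed.
For a properly discontinuous action on a manifold, the invariant forms compute the real cohomology of the quotient \cite{Sat56}.
Thus $\omega_1=d\eta$ for an invariant form $\eta$ on $\Omega$, and
\[
d(\eta\wedge\theta\wedge\beta)=\omega_1\wedge\theta\wedge\beta=i\,d\tau\wedge\omega_1^{m_1}\wedge\omega_2^{m_2}.
\]
On a horosphere $H\subset B$, the right-hand side restricts to the volume form $-d(\im\tau)\wedge\omega_1^{m_1}\wedge\omega_2^{m_2}$.
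This contradicts Stokes' theorem on the compact manifold $N\backslash H$.
\end{proof}

\subsection{From \texorpdfstring{$A_8$}{A8} to \texorpdfstring{$E_6$}{E6}}\label{subsec:E6}
For $0\ne r\in K_\bC$, let $\sigma_r\defeq1-2rr^*/\ip rr$ be the reflection of order two with root $r$.
Let $\Delta$ be $A_8$ or $E_6$.
We say that a subgroup of $\U(K_\bC)$ \emph{contains $\Delta$} if it contains the reflections $\sigma_{r_j}$ for vectors $r_j$ whose Gram matrix is a non-zero multiple of the Cartan matrix of $\Delta$.
Such vectors are linearly independent and lie in one orbit of the Weyl group generated by the $\sigma_{r_j}$.

\begin{lemma}\label{lem:ST}
If $m\ge9$, then a finite irreducible reflection group $W\subset\U(K_\bC)$ contains $A_8$ and does not contain $E_6$.
\end{lemma}
\begin{proof}
By the Shephard--Todd classification \cite{ST54}, whose exceptional groups have rank at most $8$, the group $W$ is either $S_{m+1}$ in its standard representation or an imprimitive group $G(a,b,m)$.
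After adding a trivial summand in the first case, $W$ consists of monomial matrices in an orthonormal basis and includes all permutation matrices.
So it contains $A_8$.

Suppose that it contains $E_6$.
The six reflections are conjugate and do not all commute, so none of them is diagonal.
Each of the six roots therefore has exactly two non-zero coordinates.
Two such vectors have equal or disjoint supports if they are orthogonal, and intersecting supports if they are not.

The three neighbours of the branch node are mutually orthogonal, and their supports meet that of the branch node.
So two of them, $r$ and $r'$, have the same support.
One of these two, say $r$, has a further neighbour $r''$ in the diagram.
The support of $r''$ meets that of $r'$, and $r''\perp r'$.
Hence the independent vectors $r,r',r''$ lie in one coordinate plane, a contradiction.
\end{proof}

Since $\SU(1,n)$ is non-compact, the strong approximation theorem \cite[Theorem 7.12]{PR94} says that $\SU(V)$ is dense in its group of finite adelic points.

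\begin{lemma}\label{lem:E6}
If $\U(K(L))$ contains $A_8$, then $\U(K(\delta L))$ contains $E_6$ for some $\delta\in\SU(V)$.
\end{lemma}
\begin{proof}
Let $r_1,\dots,r_8$ be the roots.
The $(-1)$-eigenline of $\sigma_{r_1}$ is defined over $E$, so after multiplying all roots by one complex number we have $r_1\in K$.
The other roots are in the orbit of $r_1$ and also lie in $K$.
Scale the form so that $\ip{r_j}{r_j}=-2$.
The $r_j$ then span a negative definite root lattice $Q\cong A_8$ over $\bZ$.

The ring $\End(K(L))$ contains $\sigma_{r_j}-1=r_jr_j^*$.
Multiplying these elements along paths in the Dynkin diagram, we obtain every $r_jr_l^*$, and hence $xx^*$ for every $x\in Q$.
Consequently, for distinct primes $p$ and $q$,
\begin{equation}\label{eq:local}
\sigma_r=1+rr^*\ \text{ preserves }K(L)_p\quad\text{if } r\in\tfrac1qQ\text{ and }\ip rr=-2 .
\end{equation}

The diagrams $A_5+A_1$ and $3A_2$ are subdiagrams of $A_8$.
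They are also obtained by deleting one node from the extended diagram of $E_6$.
Their determinants are $12$ and $27$, so they span sublattices of index $2$ and $3$ in the root lattice $E_6$.
We thus get two copies
\[
Q'\subset\tfrac12Q,\qquad Q''\subset\tfrac13Q
\]
of $E_6$.
By Witt's theorem, $Q'=gQ''$ for some $g\in\U(K)$.
Changing $g$ on a line orthogonal to $Q''$, we arrange $\det g=1$.
By \eqref{eq:local}, the Weyl group of $Q'$ preserves $K(L)_p$ for $p\ne2$.
It also preserves $gK(L)_2$, because the Weyl group of $Q''$ preserves $K(L)_2$.

Extend $g$ to $V$ by letting it fix $e$ and $e'$.
Strong approximation gives $\delta\in\SU(V)$ with $\delta L_2=gL_2$ and $\delta L_p=L_p$ for $p\neq2$.
Then $K(\delta L)_2=gK(L)_2$, and $K(\delta L)_p=K(L)_p$ for $p\ne2$.
So the Weyl group of $Q'$ preserves $K(\delta L)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{main:nonfree} and \ref{main:finite}]
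Let $M_*(\Gamma)$ be free.
For $\delta\in\SU(V)$, the arithmetic subgroup $\delta\Gamma\delta^{-1}<\U(\delta L)$ has an isomorphic algebra of modular forms.
By Theorem~\ref{thm:criterion}, the reflections in $\U(K(\delta L))$ therefore generate a finite irreducible group $W_\delta$.
If $m\ge9$, then Lemma~\ref{lem:ST} says that $W_1$ contains $A_8$ and that no $W_\delta$ contains $E_6$.
This contradicts Lemma~\ref{lem:E6}.
Hence $n=m+1\le9$.

By Proposition~\ref{prop:volume}, we also have $\volHM(\U(L))\le1$.
For each $n$ with $2\le n\le9$, Theorem~\ref{thm:smallvolume} gives $D\le4C_n^{2/(n-1)}$ and leaves finitely many lattices up to isometry and scaling.
\end{proof}

\begin{rmk}
The elementary bound for $D$ is crude.
For a good numerical value, one can combine Proposition~\ref{prop:volume} with the estimate
\[
\volHM(\U(L))\ge D^{\lfloor n/2\rfloor(\lfloor n/2\rfloor+3/2)}\prod_{j=1}^n\frac{j!}{(2\pi)^{j+1}},
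\]
which follows from Prasad's original formula because its local factors are at least $1$ \cite[Proposition 2.10 and Theorem 3.7]{Pra89}; see also \cite{ES14}.
For $2\le n\le9$ this gives $D<300$.
The explicit condition $f(n,D)<1$ of \cite[Subsection 2.2]{MO25} requires $D>800$ when $3\le n\le9$, so that range is covered too.
The proofs above do not depend on this remark.
\end{rmk}

\section{Applications}\label{sec:applications}

\subsection{Finiteness of the groups}
The volume bound controls $\Gamma$ as well as $L$.
This gives a unitary counterpart of the result of Li and Wang \cite{LW26} mentioned in the introduction.

\begin{cor}
As $E$ and $n\ge2$ vary, there are only finitely many pairs $(L,\Gamma)$ with $M_*(\Gamma)$ free, up to isometry and scaling.
\end{cor}
\begin{proof}
By Theorem~\ref{main:finite} we may fix $L$.
Since $\volHM(\Gamma)=[\U(L):\cO_E^\times\Gamma]\volHM(\U(L))$, Proposition~\ref{prop:volume} bounds the index of $\Gamma$.
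The group $\U(L)$ is finitely generated \cite[Theorem 6.12]{BHC62}, so it has finitely many subgroups of each index.
\end{proof}

\subsection{Cubic threefolds}
The ball quotient attached to cubic threefolds comes from an Eisenstein lattice $L_{\mathrm{cub}}$ of signature $(1,10)$ \cite{ACT11}.
Its full unitary group is treated by a separate computation in \cite[Proposition 5.2.1]{MO25}.
This case now falls under Theorem~\ref{main:nonfree}.

\begin{cor}
No arithmetic subgroup of $\U(L_{\mathrm{cub}})$ has a free algebra of modular forms.
\end{cor}

\begin{thebibliography}{NM26b}

\bibitem[ACT11]{ACT11} D.~Allcock, J.~A.~Carlson and D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~985.

\bibitem[Arm68]{Arm68} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

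\bibitem[BB66]{BB66} W.~L.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[BHC62]{BHC62} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem[BP89]{BP89} A.~Borel and G.~Prasad, \emph{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989), 119--171.

\bibitem[DPP16]{DPP16} M.~Deraux, J.~R.~Parker and J.~Paupert, \emph{New non-arithmetic complex hyperbolic lattices II}, arXiv:1611.00330.

\bibitem[ES14]{ES14} V.~Emery and M.~Stover, \emph{Covolumes of nonuniform lattices in $\mathrm{PU}(n,1)$}, Amer. J. Math. \textbf{136} (2014), 143--164.

\bibitem[HP96]{HP96} S.~Hersonsky and F.~Paulin, \emph{On the volumes of complex hyperbolic manifolds}, Duke Math. J. \textbf{84} (1996), 719--737.

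\bibitem[Kne57]{Kne57} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem[LW26]{LW26} J.~Li and H.~Wang, \emph{Finiteness of strongly reflective modular forms}, arXiv:2611.16819.

\bibitem[MO25]{MO25} Y.~Maeda and K.~Ohara, \emph{Finiteness of free algebras of modular forms on unitary groups}, arXiv:2505.13698.

\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem[NM26a]{NM26a} R.~Nakano and H.~Matsukawa, \emph{Weighted configurations and the nonexistence of arithmetic ball quotient compactifications}, arXiv:2610.23228.

\bibitem[NM26b]{NM26b} R.~Nakano and H.~Matsukawa, \emph{Seven ordered points and the nonexistence of arithmetic ball quotient compactifications}, arXiv:2610.23227.

\bibitem[Par98]{Par98} J.~R.~Parker, \emph{On the volumes of cusped, complex hyperbolic manifolds and orbifolds}, Duke Math. J. \textbf{94} (1998), 433--464.

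\bibitem[PR94]{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Pra89]{Pra89} G.~Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989), 91--117.

\bibitem[Sat56]{Sat56} I.~Satake, \emph{On a generalization of the notion of manifold}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 359--363.

\bibitem[ST54]{ST54} G.~C.~Shephard and J.~A.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Stu22]{Stu22} E.~Stuken, \emph{Nonfreeness of some algebras of hermitian modular forms}, arXiv:2209.09303.

\bibitem[Vin84]{Vin84} E.~B.~Vinberg, \emph{Absence of crystallographic groups of reflections in Lobachevskii spaces of large dimension}, Trudy Moskov. Mat. Obshch. \textbf{47} (1984), 68--102.

\bibitem[VS17]{VS17} E.~B.~Vinberg and O.~V.~Schwarzman, \emph{A criterion of smoothness at infinity for an arithmetic quotient of the future tube}, Funktsional. Anal. i Prilozhen. \textbf{51} (2017), no.~1, 40--59.

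\bibitem[Wan72]{Wan72} H.-C.~Wang, \emph{Topics on totally discontinuous groups}, in: Symmetric spaces, Dekker, 1972, 459--487.

\bibitem[Wan21]{Wan21} H.~Wang, \emph{The classification of free algebras of orthogonal modular forms}, Compos. Math. \textbf{157} (2021), 2026--2045.

\bibitem[WW21]{WW21} H.~Wang and B.~Williams, \emph{Free algebras of modular forms on ball quotients}, arXiv:2105.14892.

\end{thebibliography}

\end{document}
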